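\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{enumerate}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\def\Amalg{\mathbin{\raise .5pt\hbox{$\scriptstyle \amalg$}}}
\def\Cbar{\overline{\mathbb C}}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\G{\mathcal G}

\title[Persistent Trees and Matings]{Persistent trees and matings near hyperbolic components of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rees proved that, near the hyperbolic component of a sufficiently simple quadratic mating, all type IV components in the slice with a periodic critical point are matings. We give a criterion which applies to each boundary point separately and involves only one or two angles. It is valid at every boundary point if the Fatou components have disjoint closures, and at the root without that assumption. It contains Rees's theorem, and also applies to the example which she suggested as a counterexample. We then show that some hypothesis is necessary: type IV components which are not matings accumulate at the root of the mating of the rabbit with the aeroplane.
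\end{abstract}

\maketitle

\section{Introduction}\label{1}

Much of what is known about families of rational maps comes from one device. A piece of the dynamical plane is found which survives perturbation, and the position of a critical value is recorded relative to it. For polynomials this piece is made from external rays. For rational maps there is no standard choice. Rees constructed persistent Markov partitions for the purpose in \cite{R1}, and in \cite{R2} she applied them to the space $V_k$ of quadratic rational maps with a critical point of period $k$. Here we follow a much smaller object, a copy of the Hubbard tree of a single polynomial. Our concern is with {\em type IV} hyperbolic components, those with two attracting cycles, and with the following property.

\medskip
\noindent{\textbf{Definition}} Let $Q$ be a quadratic polynomial whose critical point has period $k$. A set $U\subset V_k$ is {\em covered by matings with $Q$} if the centre of every type IV component meeting $U$ is Thurston equivalent to the mating of some critically periodic quadratic polynomial with $Q$.
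\medskip

The whole of $V_2$ has this property (see \cite{AY}), as do some regions of $V_3$ \cite{R3}. On the other hand Wittner \cite{W} found a type IV centre in $V_3$ which is not a mating, by inspecting the finitely many candidates. The main theorem of \cite{R2}, Theorem 3.5 there, is local. It says that a neighbourhood of the closure of the hyperbolic component $H$ of a mating $P\Amalg Q$ is covered by matings with $Q$, under conditions on the ray classes. These conditions force the Fatou components to have disjoint closures, and they forbid any leaf of the lamination of $Q$ to touch the minor gap of $P$. We know of no later extension. Rees also asks whether the conclusion can fail. The difficulty, as she points out, is that infinitely many matings have to be excluded.

We start from a characterisation, \ref{2.4}: a type IV centre is a mating with $Q$ exactly when it contains an invariant copy of the Hubbard tree of $Q$, possibly pinched, which avoids the free critical value. It is then enough to show that this copy persists, and no induction over the nearby components is needed. The result is \ref{3.5}. If the Fatou components have disjoint closures, a point of $\partial H$ has a neighbourhood covered by matings with $Q$ provided that no leaf ends at the one or two angles belonging to that point. Applied to all of $\partial H$, this contains the theorem of \cite{R2}. It also settles Example 3 of \cite{R2}, in the opposite sense to the one expected there. At the root of $H$ the criterion holds for arbitrary matings, by \ref{3.6}.

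The natural hope is then that no hypothesis is needed at all. This is false. We show in \ref{3.7} that infinitely many components which are not matings, with any polynomial, accumulate at the root of the mating of the rabbit with the aeroplane. This seems to be the first proved example.

Two things are left open. The Fatou components in our counterexample touch, and we do not prove a converse to \ref{3.5}. Also, when Fatou components touch, we do not treat boundary points with irrational multiplier. The reason is that \ref{3.5} uses the a priori bounds in the preprint of Dudko and Luo \cite{DL}, which assume disjoint closures. Theorems \ref{3.6} and \ref{3.7} do not use those bounds.

The characterisation \ref{2.4} rests on the equator criterion of Thurston, Levy and Wittner; see \cite{W,Me,J}. The picture of the matings with $Q$ as an image of the filled Julia set of $Q$, cut open, goes back to Wittner and Rees. It is developed in \cite{MT} and in lectures of Davis \cite{Da}. Invariant trees for quadratic rational maps are studied in \cite{ST}, and ray connections for the aeroplane in \cite{J}.

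\section{Basic set-up}\label{2}

\subsection{}\label{2.1}
Fix $k\ge2$. The points of $V_k$ are the M\"obius conjugacy classes of quadratic rational maps $g$ with numbered critical points $c_1(g)$, $c_2(g)$, where $c_1(g)$ has period $k$. Locally we work with a holomorphic family of representatives. We put $v_i(g)=g(c_i(g))$, and write $Z(g)$ for the cycle of $c_1(g)$ and $F_2(g)$ for the Fatou component of $v_2(g)$, when there is one.

A type IV component is mapped conformally onto the unit disc by the multiplier of the cycle attracting $c_2$. The point of multiplier $0$ is its {\em centre}. Over such a component the closure of the basin of $Z(g)$ moves holomorphically. The motion respects the dynamics and is conformal on the basin. We use the $\lambda$-lemma in the form of \cite{Sl}: a holomorphic motion over a disc extends to a motion of the whole sphere.

\subsection{}\label{2.2}
Fix $Q(z)=z^2+c$ with $0$ of period $k$. Let $Z$ be the cycle of $0$, let $K_Q$ be the filled Julia set, and let $T$ be the Hubbard tree. Arcs in $K_Q$ are {\em regulated} if they cross Fatou components along internal rays. We write $\gamma(x)\in K_Q$ for the landing point of the external ray of angle $-x$. A point is {\em biaccessible} if at least two rays land there.

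The formal mating $P\uplus Q$ acts on the sphere obtained by joining the planes of $P$ and $Q$ along their circles at infinity. The ray of angle $x$ for $P$ continues to $\gamma(x)$, and we call the whole arc the ray $x$. A {\em ray class} is a maximal connected union of such closed rays. The critical point $c_1$ is always that of $Q$.

We use the theorem of Rees, Shishikura and Tan \cite{R0,S1,T}. If $P$ is critically periodic, then $P\uplus Q$ is Thurston equivalent to a rational map $g$ if and only if $P$ and $Q$ are not in conjugate limbs. Suppose that $g\circ\psi_1=\psi_0\circ(P\uplus Q)$, where the homeomorphisms $\psi_0$ and $\psi_1$ are isotopic relative to a neighbourhood of the postcritical set, on which they are conformal. Then the successive lifts $\psi_n$ converge uniformly to a semiconjugacy $\varphi$. It is conformal on the interiors of the filled Julia sets. Its nontrivial fibres are the ray classes, and each of these has finitely many rays.

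\subsection{Trunks and realisations}\label{2.3}
A {\em trunk} is a continuum $\T\subset K_Q$ with connected complement such that $Q(\T)\subset\T$, the set $\T$ contains $T$ and a neighbourhood of $Z$, and $\T\cap{\rm int}(K_Q)$ is dense in $\T$.

Let $D$ be a forward invariant union of small closed B\"ottcher discs round the points of $Z$. For a compact set of angles $C$ with $2C\subset C$, let $\T(C)$ be the union of $D$ with all regulated arcs from $0$ to points of $Z\cup\gamma(C)$. This is a trunk. Each of its points in the Julia set is either biaccessible or in $\gamma(C)$.

A {\em realisation} of $\T$ in $g\in V_k$ is a continuous map $\iota:\T\to\Cbar$, not necessarily injective, such that:
\begin{enumerate}[a)]
\item $g\circ\iota=\iota\circ Q$ and $v_2(g)\notin\iota(\T)$;
\item $\iota$ is conformal near $Z$, with $\iota(0)=c_1(g)$ and $\iota^{-1}(Z(g))=Z$;
\item $\iota$ is a uniform limit on $\T$ of orientation-preserving homeomorphisms of $\Cbar$, all equal to $\iota$ on a fixed neighbourhood of $Z$.
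\end{enumerate}
The image of $\iota$ lies in the closure of the basin of $Z(g)$. So a realisation in one map of a type IV component is carried by the motion of \ref{2.1} to a realisation in the centre, which identifies the same pairs of points.

\begin{theorem}\label{2.4}
The centre $g$ of a type IV component is Thurston equivalent to $P\uplus Q$, for some critically periodic $P$, if and only if some trunk $\T$ has a realisation $\iota$ in $g$. Given $\iota$, the equivalence can be chosen so that its semiconjugacy equals $\iota$ on $\T$.
\end{theorem}

\begin{proof}
The semiconjugacy of a mating restricts to a realisation of any trunk. Conversely, let $\iota$ be given, and let $Y$ be the cycle of $c_2(g)$. By a), $\iota(\T)$ misses $Y$. Take a homeomorphism $e$ from c), and let $e_s$ be the geodesic homotopy from $\iota$ to $e|\T$. If $e$ is close enough to $\iota$, then
\begin{equation}\label{2.4.1}
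e_s(\T)\cap Y=\emptyset,\qquad e_s^{-1}(Z(g))=Z,\qquad e_s=\iota\mbox{ near }Z.
\end{equation}

Let $\Omega$ be the plane of $Q$ together with its circle at infinity. Since $\T$ is a continuum with connected complement, there is an embedding $\psi_0:\Omega\to\Cbar\setminus Y$ which equals $e$ near $\T$. The disc $\psi_0(\Omega)$ contains $v_1(g)$ but not $v_2(g)$. So there is a unique embedding $\psi_1:\Omega\to\Cbar\setminus Y$ with $g\circ\psi_1=\psi_0\circ Q$ and $\psi_1=\iota$ near $0$.

Lift the homotopy $e_s\circ Q$ by $g$, starting from $\iota$. This is possible because the homotopy is stationary near $0$ and otherwise avoids both critical values. The lift again satisfies (\ref{2.4.1}). It ends at $\psi_1|\T$, because this is so near $0$ and $\T\setminus\{0\}$ is connected. Thus $\psi_0|\T$ and $\psi_1|\T$ are homotopic through maps satisfying (\ref{2.4.1}).

Now $\Omega$ deformation retracts onto the union of $T$ with small discs round $Z$, and this union lies in $\T$. So the embeddings $\psi_0$ and $\psi_1$ of $\Omega$ are homotopic in the same sense. Homotopic systems of simple arcs are isotopic \cite{E}. Hence $\psi_1=\theta\circ\psi_0$ for a homeomorphism $\theta$ isotopic to the identity relative to a neighbourhood of $Y\cup Z(g)$.

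The map $g\circ\theta$ preserves $\psi_0(\Omega)$, and is conjugate there to $Q$. In particular $\psi_0(\partial\Omega)$ is an equator. On the complementary disc, $g\circ\theta$ is a double branched covering with periodic critical point, which doubles angles on the boundary. As in the proof of the equator criterion (\cite{Me}, or Section 3.1 of \cite{J}), it is equivalent, relative to the boundary, to a critically periodic polynomial $P$. So $\psi_0$ and $\psi_1$ extend to a Thurston equivalence from $P\uplus Q$ to $g$, of the form required in \ref{2.2}.

By induction, $\psi_n|\T$ is the end of the $n$'th lift of the homotopy $e_s$. That lift is stationary at every point whose $n$'th image is near $Z$. So $\lim\psi_n=\iota$ on $\T\cap{\rm int}(K_Q)$, and hence on $\T$.
\end{proof}

\section{Laminations, Boundary Points, and the Main Theorems about Matings}\label{3}

\subsection{}\label{3.1}
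We keep the notation of \cite{R2}. For an odd denominator rational $p$, the invariant lamination $L_p$ has minor leaf $\mu_p$, with one end at angle $p$, and $s_p$ is its lamination map. We allow $s_0(z)=z^2$. If $P$ and $Q$ are the polynomials belonging to $p$ and $q$, then $s_p\Amalg s_q$ is Thurston equivalent to $P\uplus Q$. A leaf of $L_q^{-1}$ ends at the angle $x$ exactly when $\gamma(x)$ is biaccessible. An angle is {\em behind} a minor leaf if it lies in the shorter closed arc joining its ends. The following facts are standard \cite{DH1,Mi}.
\begin{enumerate}[(L1)]
\item Every biaccessible point of $K_Q$ has an iterate in $T$. So the periodic ones lie in $T$.
\item The rays at the two ends of a periodic minor leaf $\nu$ land together for the polynomial of $s_y$ if and only if $y$ is behind $\nu$.
\item A primitive periodic minor leaf is a limit of other periodic minor leaves which it lies behind.
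\end{enumerate}

For $t\in\mathbb R/\mathbb Z$, let $\Theta(t)$ be the set of external angles of the point of the main cardioid with multiplier $e^{2\pi it}$. It has two elements if $t$ is a nonzero rational, and one otherwise. Their orbits under doubling have rotation number $t$ \cite{BS}.

Let $p$ have period $m\ge2$, and let $\G_p$ be the Cantor set of angles of the minor gap of $L_p$. Let $\tau_p:\G_p\to\mathbb R/\mathbb Z$ be the internal angle, which semiconjugates multiplication by $2^m$ to doubling. We define
$$\Theta_p(t)=\tau_p^{-1}(\Theta(t)),\qquad\Theta_p=\bigcup_t\Theta_p(t).$$
Thus $\Theta_p(0)$ is the pair of ends of $\mu_p$. For rational $r\ne0$, the set $\Theta_p(r)$ is the pair of ends of the minor leaf $\nu_r$ of a satellite component. For irrational $t$ it is a single irrational angle. The arc behind $\mu_p$ is the union of $\Theta_p$ and the arcs behind the leaves $\nu_r$.

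\subsection{}\label{3.2}
Let $f\simeq s_p\Amalg s_q$ be a centre in $V_k$, with $m\ge2$, and let $H$ be its hyperbolic component. We call $f$ a {\em carpet} if the closures of its Fatou components are disjoint closed topological discs. In that case $\mu_p$ is primitive. We quote two results about $\partial H$.

The first is due to Dudko and Luo \cite{DL}. If $f$ is a carpet, then $\overline H$ is compact, and every $g_*\in\partial H$ has a quadratic-like restriction of the return map round each point of its neutral cycle. The period of this cycle is $m$. For otherwise the nearby maps of $H$ would be satellite tunings, and would have touching Fatou components.

The second is due to Ha\"\i ssinsky and Tan \cite{HT}, and holds for any $f$. Let $P_*$ be the parabolic polynomial at the root of the component of $P$. Its rays land in the same pattern as those of $P$. There is a map $g_*\in\partial H$, the {\em root} of $H$, and a semiconjugacy $\varphi_*$ from $P_*\uplus Q$ to $g_*$. The map $\varphi_*$ is a uniform limit of orientation-preserving homeomorphisms, is conformal on the interiors of the filled Julia sets, and has the ray classes as its nontrivial fibres.

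\subsection{Examples of leaves at the minor gap}\label{3.3}
\

\noindent{\em Example 1.} Let $p=\frac7{15}$ and $q=\frac5{31}$. This is Example 3 of \cite{R2}, where it is shown to be a carpet. We claim that no leaf of $L_q^{-1}$ ends in $\G_p$.

Since $Q$ is in the $\frac13$-limb, its rays of angles $\frac1{14}$ and $\frac{11}{14}$ land together. The orbit of $\mu_q$ has its ends in $[\frac3{31},\frac{24}{31}]$. So all rays landing on $T$ have angles in $[\frac1{14},\frac{11}{14}]$. The set $\G_p=-\G_p$ consists of the angles whose binary expansions are made of the blocks $0111$ and $1000$. The orbit of such an angle either visits $[\frac78,1)$ infinitely often, or ends in the cycle of $\frac1{15}$. The claim follows from (L1). In particular there is no leaf joining $\mu_{7/15}$ to $\mu_{2/5}$, although one is mentioned in \cite{R2}.

\medskip
\noindent{\em Example 2.} Let $p=\frac{19}{63}$ and $q=\frac37$, so that $Q$ is the aeroplane. The expansions of the angles in $\G_p$ are made of the blocks $010011$ and $010100$. The rays landing on $T$ have angles in $[\frac17,\frac67]$. So the expansion of an end of a leaf contains $000$ only finitely often. For $t\ne0$, an angle of $\Theta_p(t)$ uses the second block infinitely often, and therefore is not the end of a leaf of $L_q^{-1}$. However, a leaf joins $\frac{19}{63}$ to $\frac{44}{63}$.

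The only leaves of $L_p$ with ends of period $3$ or $6$ are those in the orbit of $\mu_p$. So the ray classes of $\mu_p$ and $\mu_q^{-1}$ have angles $\{\frac{19}{63},\frac{20}{63},\frac{44}{63}\}$ and $\{\frac37,\frac47\}$. Each meets the boundary of just one Fatou component, and the mating is a carpet by Proposition 3.3 of \cite{R2}.

\medskip
\noindent{\em Example 3.} Let $p=\frac17$ and $q=\frac37$, the rabbit and the aeroplane. A leaf of $L_q^{-1}$ ends at each end of $\mu_p$, and six Fatou components meet at a fixed point.

\medskip
The remaining sections prove the following three theorems.

\begin{theorem}\label{3.5}
Let $f\simeq s_p\Amalg s_q$ be a carpet in $V_k$, with hyperbolic component $H$.
\begin{enumerate}[(i)]
\item Let the neutral cycle of $g_*\in\partial H$ have multiplier $e^{2\pi it}$. If no leaf of $L_q^{-1}$ ends in $\Theta_p(t)$, then a neighbourhood of $g_*$ is covered by matings with $Q$.
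\item Suppose that no leaf of $L_q^{-1}$ ends in $\Theta_p$, and let $\varepsilon>0$. Then $\overline H$ has a neighbourhood $U$ such that the centre of every type IV component meeting $U$ is Thurston equivalent to $s_y\Amalg s_q$, for some $y$ within $\varepsilon$ of $\Theta_p$.
\end{enumerate}
\end{theorem}

The hypotheses of Theorem 3.5 of \cite{R2} imply that $f$ is a carpet, as noted there, and that no leaf of $L_q^{-1}$ ends anywhere in $\G_p$. Since $\Theta_p\subset\G_p$, that theorem follows from (ii). Part (ii) applies to Example 1, so all the nearby type IV components in $V_5$ are matings with $s_{5/31}$. In Example 2 the hypotheses of \cite{R2} fail, but (i) applies to every point of $\partial H$ with multiplier different from $1$.

\begin{theorem}\label{3.6}
Let $f\simeq s_p\Amalg s_q$ be any type IV centre in $V_k$ with $p\ne0$. If no leaf of $L_q^{-1}$ shares an end with $\mu_p$, then a neighbourhood of the root of its hyperbolic component is covered by matings with $Q$.
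\end{theorem}

This allows $P$ or $Q$ to be a satellite, in which case $f$ is never a carpet. The hypothesis is almost always satisfied. By (L1), the orbit of a periodic end of a leaf avoids a fixed arc round $0$. So for each $q$ there is $\lambda<2$ such that the hypothesis fails for only $O(\lambda^m)$ angles $p$ of period $m$. Nevertheless it cannot be omitted, as Example 3 shows.

\begin{theorem}\label{3.7}
Every neighbourhood in $V_3$ of the root of the component of $s_{1/7}\Amalg s_{3/7}$ contains infinitely many type IV components whose centres are not Thurston equivalent to any mating.
\end{theorem}

\section{Persistence at the boundary}\label{4}

The set to be moved may touch $\partial F_2(f)$, and the Julia set does not vary continuously at $\partial H$. We therefore compare maps in the external coordinates of their quadratic-like restrictions, and use the classical method of shadowing by lifting paths.

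\begin{proposition}\label{4.1}
Let $f$ be a carpet, and let the neutral cycle of $g_*\in\partial H$ have multiplier $e^{2\pi it}$. Let $\Xi\subset\partial F_2(f)$ be the set of points with internal angles in $\Theta(t)$. Let $X$ be a compact set with $f(X)\subset X$ and $X\cap\Xi=\emptyset$. Suppose that $X$ contains a neighbourhood of $Z(f)$, and that the set $X^\circ$ of points of $X$ attracted to $Z(f)$ is dense in $X$.

Then for every $g$ near $g_*$ there is an orientation-preserving homeomorphism $h_g$ of $\Cbar$, conformal near $Z(f)$, such that
$$g\circ h_g=h_g\circ f\mbox{ on }X,\qquad h_g(c_1(f))=c_1(g),\qquad v_2(g)\notin h_g(X).$$
\end{proposition}

\begin{proof}
{\em External coordinates.} By \ref{3.2}, for $g$ in a small disc $U_0$ round $g_*$ there are quadratic-like maps $g^m:W'_g\to W$ with critical value $v_2(g)$. For $g\in H$ the filled Julia set is $\overline{F_2(g)}$.

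The $m$ small filled Julia sets of $g_*$ are disjoint. For suppose that two of them meet. Then the orbit of a common point visits some component $V$ of the intersection of the two ranges twice. Pulling $V$ back along this orbit gives a proper map from a relatively compact subdomain of $V$ onto $V$. This map has a repelling periodic point. The point persists and belongs to both filled Julia sets for nearby $g\in H$, which is impossible for a carpet.

So we may shrink $W$ until the discs $W$ and $g^i(W'_g)$, $0<i<m$, have disjoint closures. We may also assume that they are separated from $Z(g)$, and from the $m-1$ discs other than $g^{i-1}(W'_g)$ which $g$ maps onto $g^i(W'_g)$. We call these last the {\em opposite discs}.

Choose a tubing of the family, and let $\chi:U_0\to\mathbb C$ be the straightening map, which is continuous \cite{DH2}. Let $b_g$ be the resulting external coordinate, which conjugates $g^m$ to $w\mapsto w^2$. If $\chi(g)$ is in the Mandelbrot set, then $b_g^{-1}$ is defined on a full annulus $\{1<|w|<R\}$. Otherwise $w_g=b_g(v_2(g))$ is the external position of the parameter $\chi(g)$. In that case $b_g^{-1}$ is defined off the iterated preimages of the radial segment from the unit circle to $w_g$.

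The point $\chi(g_*)$ is on the main cardioid, with multiplier $e^{2\pi it}$. Any angle outside $\Theta(t)$ is separated from this point by two periodic parameter rays and an arc across the cardioid or one of its satellites. Therefore
\begin{equation}\label{4.1.1}
w_g\to\{e^{2\pi ix}:x\in\Theta(t)\}\quad\mbox{as }g\to g_*.
\end{equation}

{\em Comparison maps.} Fix $g_1\in U_0\cap H$, joined to $g_*$ by an arc $I\subset U_0$ which lies in $H$ apart from its end $g_*$. Such an arc exists because the multiplier is a nonconstant analytic function. Transport $X$ and $\Xi$ to the plane of $g_1$ by the motion over $H$. In this plane let $E$ be the cycle of $\overline{F_2(g_1)}$, and put $\W=\bigcup_{0\le i<m}g_1^i(W'_{g_1})$. Let $D_1\subset X$ be a forward invariant union of small closed B\"ottcher discs round $Z(g_1)$. The map $b_{g_1}^{-1}$ extends continuously to the unit circle, where it parametrises $\partial F_2(g_1)$ by internal angle.

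Let $\Sigma_g$ be the complement of $E$, less the slits in $\W$ which correspond to those in the domain of $b_g^{-1}$. Define an embedding $\eta_g:\Sigma_g\to\Cbar$ as follows. It is $b_g^{-1}\circ b_{g_1}$ on $W$, it is $g^i\circ\eta_g\circ g_1^{-i}$ on $g_1^i(W'_{g_1})$ for $0<i<m$, and it is the conformal conjugacy on $D_1$. If $U_0$ is small, we can extend it so that it is close to the identity outside $\W$ and continuous in $g$, with $\eta_{g_1}$ the identity. Then
$$g\circ\eta_g=\eta_g\circ g_1\quad\mbox{on }(\W\cap\Sigma_g)\cup D_1.$$
Let $N$ be a small neighbourhood of $\Xi$, to be specified below. By (\ref{4.1.1}) there is a disc $U\subset U_0$ round $g_*$ such that, for $g\in U$,
\begin{equation}\label{4.1.2}
v_2(g)\notin\eta_g(\Sigma_g\setminus N),\qquad\W\cap g_1^{-1}(\Sigma_g\setminus N)\subset\Sigma_g.
\end{equation}
For $g\in I$ there are no slits, and (\ref{4.1.2}) holds with $N$ replaced by the empty set. We make this replacement below for $g\in I\setminus U$.

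{\em Jumps.} Suppose that $g_1(a)\in\Sigma_g\setminus N$. We define $\tilde a\in\Sigma_g$ with
$$g(\eta_g(\tilde a))=\eta_g(g_1(a)).$$
If $a\in\W\cup D_1$, put $\tilde a=a$. If $a$ is in an opposite disc, let $\eta_g(\tilde a)$ be the preimage in the corresponding disc for $g$. In the remaining case $a$ is far from the critical points and $g_1(a)\notin\W$, and we take the preimage close to $a$. Then $\tilde a$ is continuous in $a$ and $g$, and $\tilde a\in\W$ only if $a\in\W$.

Let $S$ be the complement of a closed trapping neighbourhood of the postcritical set of $g_1$, consisting of one disc in the interior of each component of $E\cup D_1$. Inverse branches of $g_1$ contract the hyperbolic metric of $S$ by a factor $\Lambda^{-1}<1$. When $\tilde a\ne a$, join $a$ to $\tilde a$ inside a small ball or a slightly enlarged opposite disc. We call this path the {\em jump}. Its homotopy class in $S$ varies continuously, and its length is at most a constant $C_0$ independent of $N$.

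Put $C_1=C_0\Lambda/(\Lambda-1)$. Choose $n$ large and then $N$ small, so that $g_1^i(N)\subset\W$ for $0\le i\le n$, and the distance in $S$ between $X\cap S$ and $N$ exceeds $C_1\Lambda^{-n}$.

{\em The induction.} For $x\in X^\circ$ and $g\in U\cup I$ we construct a path $\omega(x,g)$, of length at most $C_1$, from $x$ to a point $x_g\in\Sigma_g\setminus N$. The induction is on the time taken by $x$ to enter $D_1$. For $x\in D_1$ the path is constant. Otherwise, lift $\omega(g_1(x),g)$ by $g_1$ to a path from $x$ to a point $a$, and follow it by the jump from $a$ to $x_g=\tilde a$. The length is at most $C_1/\Lambda+C_0=C_1$.

We have to check that $x_g\notin N$. If $x_g\in N$, then $x_g\in\W$, so the jump is trivial and $g_1(x_g)=(g_1(x))_g$. This point is again in $\W$, and the argument can be repeated $n$ times. So $\omega(x,g)$ is an $n$-fold lift of a path of length at most $C_1$. Its length is then at most $C_1\Lambda^{-n}$, contrary to the choice of $N$. This completes the induction.

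{\em The motion.} Put $x(g)=\eta_g(x_g)$. These points are continuous in $g$, with $x(g_1)=x$ and $g(x(g))=(g_1(x))(g)$. So they are holomorphic on $U$, and along $I\cap H$ they are given by the motion over $H$. By (\ref{4.1.2}), $x(g)\ne v_2(g)$. By induction on the entry time, distinct points $x$ give distinct points $x(g)$: the two preimages of a point can only collide when that point is a critical value.

Hence the points $x(g)$ and $v_2(g)$ form a holomorphic motion over $U$. Take its base point in $U\cap I\cap H$, where $v_2$ is not in the closure of the points $x(g)$. Extend the motion to $\Cbar$, and compose with the motion over $H$ to obtain $h_g$. The conjugacy relation passes from $X^\circ$ to $X$ by continuity.
\end{proof}

\section{Proof of the theorems on nearby matings}\label{5}

\subsection{Proof of \ref{3.5}(i)}\label{5.1}
Let $\varphi$ be the semiconjugacy from $P\uplus Q$ to $f$. Let $C$ be any compact set of angles with $2C\subset C$ and $C\cap\Theta_p(t)=\emptyset$. The empty set would do here, but we need others for (ii).

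Since $P$ is primitive, the rays landing at the points of its critical value component with internal angles in $\Theta(t)$ are exactly those of $\Theta_p(t)$. By hypothesis, no other rays land at the points of $\gamma(\Theta_p(t))$. Therefore
$$\varphi^{-1}(\Xi)\cap K_Q=\gamma(\Theta_p(t)).$$
These points are neither biaccessible nor in $\gamma(C)$, so they are not in $\T(C)$. Thus \ref{4.1} applies to $X=\varphi(\T(C))$. For $g$ near $g_*$, the map $h_g\circ\varphi$ is a realisation of $\T(C)$ in $g$.

By \ref{2.3} and \ref{2.4}, the centre of any type IV component containing such a $g$ is equivalent to some $s_y\Amalg s_q$. Moreover its semiconjugacy $\varphi_y$ satisfies
\begin{equation}\label{5.1.1}
\varphi_y(z)=\varphi_y(z')\iff\varphi(z)=\varphi(z')\qquad\mbox{for }z,z'\in\T(C).
\end{equation}
\qed

\subsection{Proof of \ref{3.5}(ii)}\label{5.2}
Since $\partial H$ is compact, it is enough to work near one point $g_*$, with multiplier $e^{2\pi it}$. We choose $C$ so that (\ref{5.1.1}) locates $y$.

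By the hypothesis on $\Theta_p(0)$, the image of $\mu_p$ under $\varphi\circ\gamma$ is not in the closed set $\varphi(T)$. By (L3) there is a periodic minor leaf $\nu$, with $\mu_p$ behind it, having the following properties. Its ends $x$ and $x'$ are within $\varepsilon$ of those of $\mu_p$, their orbits miss $\Theta_p(t)$, and $\varphi(\gamma(x))\notin\varphi(T)$.

Next consider the leaves $\nu_r$ with $r\ne t$. If $t$ is a nonzero rational, consider also the minor leaves of the satellites of the component of $\nu_t$. Let $\mathcal M$ consist of those among these leaves which have behind them an angle at distance at least $\varepsilon$ from $\Theta_p$. By \ref{3.1}, every periodic angle behind $\nu$ is either within $\varepsilon$ of $\Theta_p$, or behind a leaf of $\mathcal M$.

Let $C$ be the closure of the orbits of the ends of $\nu$ and of the leaves of $\mathcal M$. We check that $C$ misses $\Theta_p(t)$. Only finitely many $\nu_r$ are in $\mathcal M$, and their rotation numbers differ from $t$. The other leaves of $\mathcal M$ are the images, under tuning by $\nu_t$, of leaves in rotation cycles. The rotation numbers of these cycles are bounded away from $0$, since as the rotation number tends to $0$ the arc behind the tuned leaf shrinks to an end of $\nu_t$. A cycle passing within $2^{-j}$ of the angle $0$ has rotation number within $1/j$ of $0$. So the cycles stay away from the angle $0$, and the tuned orbits stay away from the ends of $\nu_t$, as required.

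Now let $y$ and $\varphi_y$ be given by \ref{5.1}. The two ends of a leaf of $\mathcal M$ lie in $\G_p$ and have different internal angles. As $\partial F_2(f)$ is a Jordan curve, $\varphi\circ\gamma$ does not identify them. By (\ref{5.1.1}), neither does $\varphi_y\circ\gamma$. So by (L2), $y$ is not behind any leaf of $\mathcal M$.

On the other hand, $\varphi\circ\gamma$ identifies $x$ and $x'$. So these angles lie in a single periodic ray class of $s_y\Amalg s_q$. Suppose that this class contains a biaccessible point of $K_Q$. That point is periodic, and so lies in $T$. Then (\ref{5.1.1}) gives $\varphi(\gamma(x))\in\varphi(T)$, which is false. Hence all the rays of the class land at one point for the polynomial of $s_y$, and $y$ is behind $\nu$ by (L2). It follows that $y$ is within $\varepsilon$ of $\Theta_p$. \qed

\subsection{Proof of \ref{3.6}}\label{5.3}
Let $g_*$ and $\varphi_*$ be as in \ref{3.2}. The rays landing on the parabolic cycle of $P_*$ form the orbits of the ends of $\mu_p$. By hypothesis none of them ends at a biaccessible point of $K_Q$. So $X=\varphi_*(\T(\emptyset))$ misses the parabolic cycle of $g_*$. It also misses the parabolic basin, and hence the closure $Y$ of the orbit of $c_2(g_*)$.

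Inverse branches of $g_*$ contract the hyperbolic metric of $\Cbar\setminus(Y\cup Z(g_*))$. They do so uniformly over a compact neighbourhood of the closure of $X\setminus\varphi_*(D)$. Fix a small $\delta>0$, and let $g$ be close enough to $g_*$. Define $x(g)$ for $x\in\varphi_*(D)$ by the conformal conjugacy. For the other $x\in X^\circ$, define $x(g)$ inductively as the preimage of $(g_*(x))(g)$ within $\delta$ of $x$. These points avoid $v_2(g)$.

As at the end of the proof of \ref{4.1}, they form a holomorphic motion, now based at $g_*$, which extends to homeomorphisms $h_g$. The homeomorphisms approximating $\varphi_*$ can be adjusted to agree with it near $Z$. So $h_g\circ\varphi_*$ is a realisation of $\T(\emptyset)$ in $g$, and \ref{2.4} applies. \qed

\section{Components which are not matings}\label{6}

\subsection{}\label{6.1}
Now let $k=3$. Let $A_0$, $A_1$, $A_2$ be the Fatou components of $c_1$, $v_1$ and $g(v_1)$. Let $R_0$ be the internal ray of $A_0$ which is fixed by $g^3$. We first find a property which excludes all matings at once, and then produce centres with this property near the root.

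\begin{lemma}\label{6.2}
Let $g\in V_3$ be a type IV centre at which $c_2$ is not fixed. Suppose that $\partial A_0$ contains no fixed point of $g$, and that $\partial A_0\cap\partial F_2(g)$ contains a periodic point. Then $g$ is not equivalent to a mating.
\end{lemma}

\begin{proof}
Suppose that $g\simeq P\uplus Q$. The rabbit and its conjugate have a fixed point on $\partial A_0$, so $Q$ is the aeroplane. Let $\G=-\G$ be the set of angles whose base $8$ digits are all $3$ or $4$. The angles of $\partial A_1$, $\partial A_2$ and $\partial A_0$ are respectively
$$\textstyle\G\subset[\frac37,\frac47],\qquad2\G\subset[-\frac17,\frac17],\qquad4\G\subset[\frac3{14},\frac27]\cup[\frac57,\frac{11}{14}].$$
The polynomial $P$ is not in the $\frac12$-limb, by \ref{2.2}. Nor is it in the $\frac13$- or $\frac23$-limb, for then the ray class of its $\alpha$ fixed point would contain $\frac27$ or $\frac57$, giving a fixed point on $\partial A_0$. After complex conjugation, if necessary, the closed arc $J$ of angles of the limb of $P$ lies in $(0,\frac17)$ or in $(\frac27,\frac13)$.

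Consider the ray class of the given periodic point. All its rays are periodic, and one of them is in $4\G$. It contains a point $z$ on the boundary of the critical value component of $P$. This point is not fixed, so all the rays at $z$ are in $J$.

Suppose that $J\subset(0,\frac17)$. By (L1), the periodic ends of leaves of the aeroplane lie in $[\frac17,\frac67]$. So the rays at $z$ are the only rays of the class. None of them is in $4\G$, a contradiction.

Suppose that $J\subset(\frac27,\frac13)$. We claim that no periodic $x\in\G$ is biaccessible for $P$. Take an irrational $y\in J$ whose ray lands on the critical value component of $P$. Put $e=y/4$, so that $\frac1{14}<e<\frac1{12}$, and put $I=(2e,2e+\frac12)$. The rays at the ends of $I$, joined through the critical component, divide the plane, and this dividing line contains no periodic point of the Julia set. So if the ray $x'$ lands with the ray $x$, then $2^jx'\in I$ exactly when $2^jx\in I$.

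We have $\G\subset I$ and $2\G\cap I=\emptyset$. So each $u=8^nx'$ satisfies $u\in I$ and $2u\notin I$, which gives
$$\textstyle e+\frac14\le u\le e+\frac12.$$
The first base $8$ digit of $u$ is therefore $2$, $3$ or $4$. If it were $2$, the next such point would satisfy $8e\le8u-2\le e+\frac12$, contradicting $e>\frac1{14}$. So $x'\in\G$. For $u\in\G$, the first digit is $4$ if $4u\in I$ and $3$ otherwise. Hence $x'=x$, proving the claim.

The claim then holds for periodic angles of $4\G$ as well. So the only rays of our class are those landing at one point of $\partial A_0$. None of them is in $J$, which is again a contradiction.
\end{proof}

Let $g_*$ be the root of the component of $s_{1/7}\Amalg s_{3/7}$.

\begin{lemma}\label{6.3}
There are postcritically finite maps $g'\in V_3$, arbitrarily close to $g_*$, such that $v_2(g')$ is the landing point of a strictly preperiodic internal ray of $A_0$, and $R_0$ lands at a point of period three.
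\end{lemma}

\begin{proof}
By \ref{3.2}, $g_*$ has a parabolic fixed point $\alpha$ with three petals, at which $R_0$ lands. Let $B=F_2(g_*)$. The components meeting at $\alpha$ are, in cyclic order,
$$B,\quad A_0,\quad g_*(B),\quad A_1,\quad g_*^2(B),\quad A_2.$$
Here $B$ is next to $A_0$ because the ray $\frac27$ bounds the critical value component of the rabbit, and continues to the root of the critical component of the aeroplane. The boundary of $A_0$ is a Jordan curve, since this is so for the centre \cite{P} and the ray classes are the same.

{\em Fatou coordinates.} Let $\Phi:B\to\mathbb C$ be the attracting Fatou coordinate of $g_*^3$ with $\Phi(v_2)=0$. It is a branched covering with critical values $-1,-2,\ldots$. Let $\Psi:\mathbb C\to\Cbar$ be the repelling Fatou parametrisation of the petal containing the end of $R_0$. One of the two half-planes far from the real axis is mapped by $\Psi$ into $B$. We call it the lower one, and use the words above and below accordingly.

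The ray $R_0$ lifts to a curve $\widetilde R$ invariant under $w\mapsto w+1$. This lies in an invariant strip $\widetilde A$, a component of $\Psi^{-1}(A_0)$. The upper boundary curve of $\widetilde A$ contains a point over the landing point $z$ of an internal ray of angle $\frac13$ or $\frac23$. The point $z$ is repelling and periodic. Normalise $\Psi$ so that this point of the boundary curve is $0$. Let $\Gamma$ be the part of the curve from $-1$ to $-\infty$.

The inverse of $\Phi$ on a right half-plane extends to a univalent branch $\Upsilon$ on $\mathbb C\setminus\Gamma$, and $\Upsilon(0)=v_2$. This is clear when $\Gamma=(-\infty,-1]$, by comparison with $z^2+\frac14$. It follows in general because any two essential simple closed curves through $0$ in $\mathbb C/\mathbb Z$ are isotopic relative to $0$.

{\em Perturbation.} We use the theory of Douady, Lavaurs and Shishikura, for several petals (\cite{S2}, Section 7, and \cite{O}). Perturb in the direction for which orbits pass from the attracting petal in $B$ to our repelling petal. For large $N$ and $|\sigma|<1$ there are maps $g=g_{N,\sigma}$, holomorphic in $\sigma$ and tending to $g_*$ as $N\to\infty$, with the following properties.
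\begin{itemize}
\item There are a constant $b$ and univalent maps $\Psi_g$ on the strips $\{-N+b<{\rm Re}\,w<-b\}$ which conjugate $w\mapsto w+1$ to $g^3$.
\item $\Psi_g(w)\to\Psi(w)$ on a left half-plane, and $\Psi_g(w-N+\sigma)\to\Upsilon(w)$ on a right half-plane, locally uniformly.
\item The lower end of the strip tends to a point $\beta_g$ of period three. Near this end, the first return map to the strip induces a holomorphic map of $\mathbb C/\mathbb Z$ fixing the end, and these maps converge uniformly to $\Phi\circ\Psi+\sigma$.
\end{itemize}

Take an arc $\kappa$ in $\widetilde A\cup\{0\}$ from $\widetilde R$ to $0$, such that $\Psi(\kappa)$ is an arc of an equipotential followed by the end of the internal ray landing at $z$. Since $z$ is repelling, $\Psi(\kappa)$ moves continuously with $g$. Pull the moved arc back $N$ times by $g^3$, along $R_0$. The result lies in $A_0$ apart from its end $z_N(g)$. For small $\sigma$ it converges to $\Upsilon(\kappa-\sigma)$. So $z_N(g_{N,\sigma})\to\Upsilon(-\sigma)$.

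By Hurwitz's theorem there are $\sigma_N\to0$ such that $g'=g_{N,\sigma_N}$ satisfies $z_N(g')=v_2(g')$. Thus $v_2(g')$ is the landing point of a preperiodic internal ray of $A_0$. It lies in the Julia set, so neither it nor the ray is periodic.

{\em The landing point of $R_0$.} Let $\Pi$ be the region below $\widetilde R$. Its closure misses $\Gamma$, and $\Upsilon(\overline\Pi)$ is a sepal in $B$, whose backward orbits tend to $\alpha$ through our repelling petal. So $\Psi^{-1}\circ\Upsilon$ extends to a univalent map near $\overline\Pi$ which commutes with $w\mapsto w+1$. Near the lower end it is the inverse of $\Phi\circ\Psi$. Its image is connected, contains a lower half-plane, and misses $\widetilde A$ because $\Psi$ maps it into $B$. So it maps $\overline\Pi$ into $\Pi$.

Adding the lower end to $\overline\Pi/\mathbb Z$ gives a closed disc, and a slightly larger disc is mapped compactly into itself. For large $N$ the same is true of the inverse of the return map of $g'$. Its iterates therefore converge to the lower end. The first passage of $R_0$ through the strip projects close to $\widetilde R/\mathbb Z$, and the later passages project to the successive images of this curve. So $R_0$ lands at $\beta_{g'}$.
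\end{proof}

The last step combines the construction by Douady and Hubbard of small Mandelbrot sets near a Misiurewicz point \cite{DH2} with Pilgrim's observation that a periodic arc forces Fatou components to touch.

\begin{lemma}\label{6.4}
Let $g'$ be as in \ref{6.3}. Every neighbourhood of $g'$ contains infinitely many type IV components whose centres satisfy the hypotheses of \ref{6.2}.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the angle of the internal ray landing at $v=v_2(g')$. It is eventually of period two. For even $n$, let the binary expansion of $\vartheta_n$ consist of the first $n$ digits of $\vartheta$, followed by all the digits of $\vartheta$. Let $w_n$ be the landing point of the internal ray of angle $\vartheta_n$. Then $w_n\to v$ and $(g')^{3n-1}(w_n)=c_2$.

As $n\to\infty$, the points $(g')^i(w_n)$ with $0<i<3n$ approach a compact subset $O$ of the Julia set. It consists of the forward orbit of $g'(v)$ and of strict preimages of $v$ forming one backward orbit, which converges to the repelling cycle. As $v$ is not periodic, $v\notin O$.

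Fix a small disc $\Delta$ round $v$. For all $g$ in a fixed neighbourhood of $g'$, the disc $g^{-1}(\Delta)$ pulls back univalently along these orbits, with uniform exponential contraction. We obtain a disc $\Delta_n(g)$, containing a point $w_n(g)$ with $g^{3n-1}(w_n(g))=c_2(g)$. The discs $\Delta_n(g)$ shrink to $v(g)$, the continuation of $v$ as a preperiodic point.

The function $v_2(g)-v(g)$ has an isolated zero at $g'$, by Thurston rigidity. So there are $g_n\to g'$ with $v_2(g_n)=w_n(g_n)$. These are type IV centres, with $c_2$ of period $3n$. The maps $g^{3n}:\Delta_n(g)\to\Delta$ are quadratic-like, and $v_2(g)\in\Delta_n(g)$ whenever such a map has an attracting fixed point. So the hyperbolic components of the $g_n$ shrink to $g'$.

The landing of $R_0$ at a repelling point of period three is stable, so it holds for $g_n$. The boundary of $A_0$ for $g_n$ is a Jordan curve \cite{P}, on which the landing point of $R_0$ is the only point fixed by $g_n^3$. Hence it contains no fixed point of $g_n$.

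It remains to find a periodic point in $\partial A_0\cap\partial F_2(g_n)$. Let $\mathcal N$ be a thin disc neighbourhood of the closed internal ray of angle $\vartheta$ for $g'$. For large $n$, the only postcritical points of $g_n$ in $\mathcal N$ are $c_1$ and $v_2$. Join them by an arc $\zeta\subset\mathcal N$. This arc follows the internal ray of angle $\vartheta$ for $g_n$ out to a fixed B\"ottcher radius $\rho$ close to $1$, and then stays very close to $v$.

Pull $\zeta$ back $n$ times by $g_n^3$, along the angles $2^i\vartheta_n$. Each pull-back follows the internal ray of the corresponding angle out to radius $\rho$. After that it stays in a small disc round $(g')^{3i}(w_n)$, and it ends at $g_n^{3i}(v_2)$. This follows by induction: the piece of ray between the radii $\rho$ and $\sqrt\rho$ is uniformly short, and after the first step the inverse branches are uniformly contracting. So the last pull-back is an arc in $\mathcal N$ from $c_1$ to $v_2$. It is therefore homotopic to $\zeta$ relative to the postcritical set.

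Now lift this homotopy repeatedly by $g_n^{3n}$. Divide $\zeta$ into an initial piece in $A_0$, a final piece in $F_2(g_n)$, and a middle piece which is compact in the complement of the postcritical set. The lifts of the middle piece, and of its tracks under the homotopy, have exponentially decreasing length. So the lifts of the middle piece converge to a single point. This point is fixed by $g_n^{3n}$, and lies in $\partial A_0\cap\partial F_2(g_n)$.
\end{proof}

\subsection{Proof of \ref{3.7}}
By \ref{6.3}, any open neighbourhood of $g_*$ contains a map $g'$. By \ref{6.4} it then contains infinitely many type IV components whose centres satisfy the hypotheses of \ref{6.2}. None of these centres is equivalent to a mating. \qed

\end{document}
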